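\documentclass[aip,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\V}{\boldsymbol{V}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\J}{\boldsymbol{J}}
\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\curl}{\nabla\times}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}^3}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\stmt}[2]{\par\medskip\noindent\textbf{#1.} {\itshape #2}\par\medskip}

\begin{document}

\title{Completeness of the generalized vorticities, energy, and helicities of
ideal incompressible fluids and plasmas in three-dimensional periodic space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ideal incompressible hydrodynamic, magnetohydrodynamic, and Hall
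magnetohydrodynamic media possess \textit{generalized vorticities}, which depend
linearly on the state, generate particle relabelings, and yield the helicities.
We prove that this list is complete for smooth zero-mean states on any flat
three-torus. Every continuous polynomial constant of motion is a polynomial in
the energy and the helicities. Every continuous polynomial relabeling field is a
combination of the generalized vorticities, with such polynomials as
coefficients. The degree is arbitrary, and neither locality, translation
invariance, nor the Casimir property is assumed. Both statements extend term by
term to quantities analytic at the state of rest. It follows that the
decomposition $g_{i\alpha}C^{\alpha}_{jk}=\Lambda(i)T_{ijk}$ of the structure
constants holds for no continuous symmetric operator other than the known
relabeling operators. The polynomial invariants that survive a uniform magnetic
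field and the Coriolis force are also determined.
\end{abstract}

\maketitle

\section{Introduction}

A fluid can be relabeled in infinitely many ways, yet very few relabelings are
known that can be computed from its instantaneous Eulerian state. The vorticity
is one, and the conserved quantity attached to it is the
helicity.\cite{moffatt,salmon} The magnetic, cross, and hybrid helicities play
the same role in plasmas.\cite{woltjer,turner,padhye}

Following Arnold,\cite{arnold} the hydrodynamic (HD), magnetohydrodynamic (MHD),
and Hall magnetohydrodynamic (HMHD) equations can be regarded as geodesic
equations on Lie groups. A displacement $\xi$ is then a relabeling if it obeys
$\partial_t\xi+[\xi,V]=0$, where $V$ is the generalized velocity.
Araki\cite{araki2015,araki2016} constructed linear operators $\widehat W$ for
which the generalized vorticity $\widehat WV$ satisfies this condition. For MHD
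and HMHD they form a two-parameter family. He showed that, in a basis of their
eigenfunctions, the metric and the structure constants are related by
\begin{equation}
 g_{i\alpha}C^{\alpha}_{jk}=\Lambda(i)\,T_{ijk},
 \label{decomp}
\end{equation}
where $\Lambda(i)$ is the eigenvalue and $T$ is totally antisymmetric. The
operators were found by inspection of the equations. This leaves open whether
further relabeling fields or further conserved quantities exist.

Two kinds of uniqueness theorems are available. The first concerns
\textit{local} conservation laws of the HD system. Serre\cite{serre} treated
densities of first order, and Cheviakov and Oberlack\cite{cheviakov} treated
multipliers of second order. Shevyakov\cite{shevyakov} has recently completed
the local classification at every finite order. The second concerns
\textit{Casimirs}, which are required to be invariant under the whole group and
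not merely under the motion. Enciso, Peralta-Salas, and Torres de
Lizaur\cite{ept} and Khesin, Peralta-Salas, and Yang\cite{kpy1,kpy2} proved that
the regular Casimirs of HD and MHD are functions of the helicities. Neither kind
applies to a quantity that is nonlocal and is not a Casimir, for example a
general cubic or quartic form in the normal-mode amplitudes.

Here we remove both restrictions for polynomial and analytic quantities, and we
do so for the three systems at once. To our knowledge the result is new even for
the HD system.

The proof has two parts. We first classify the conserved kernels that are
rational functions of complex wavevectors, using the pole of the pressure. We
then show that an arbitrary conserved kernel is rational on the largest
components of its support. Several ingredients have precedents. Harmonic (null)
wavevectors are used as test directions in Ref.~\onlinecite{shevyakov}. The
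long-wave limit is modeled on the soft limits of scattering
theory,\cite{weinberg} and the search for invariants through their Fourier
kernels goes back to Zakharov and Schulman.\cite{zakharov} Lemma 2(i) uses a
standard derivation argument of commutative algebra (see, e.g.,
Ref.~\onlinecite{ess}), and Lemma 2(iii) is an algebraic version of a step in
Refs.~\onlinecite{ept} and \onlinecite{kpy2}.

Section 2 gives the equations and the theorems, and Section 3 develops the
calculus of complex modes. Rational kernels are classified in Section 4 and
general kernels in Section 5. Uniform external fields are added in Section 6.
Section 7 discusses the decomposition formula and the limits of the result.

\section{Relabeling fields and constants of motion}

\subsection{Evolution equations and generalized vorticities}

Let $\TT$ be any flat three-torus. All fields on it are taken to be smooth,
solenoidal, and of zero mean. We write
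\[
 [X,Y]=\curl(X\times Y),\qquad
 \HH(X,Y)=\int X\cdot(\curl)^{-1}Y\,{\rm d}^3x .
\]
The form $\HH$ is symmetric and nondegenerate, and
$\HH([X,Y],Z)=\int(X\times Y)\cdot Z\,{\rm d}^3x$ is totally antisymmetric. With
$\Om=\curl\V$ and $\J=\curl\B$, the HMHD equations are
\begin{equation}
 \partial_t\Om=[\V,\Om]+[\J,\B],\qquad
 \partial_t\B=[\V-\alpha\J,\B].
 \label{eom}
\end{equation}
The relabeling condition of Ref.~\onlinecite{araki2016} for a displacement
$(\bxi,\bet)$ is
\begin{equation}
 \partial_t\bxi=[\V,\bxi],\qquad
 \partial_t\bet=[\V,\bet]+[\J,\bxi-\alpha\bet].
 \label{relabel}
\end{equation}
MHD is the case $\alpha=0$, and HD is obtained by deleting $\B$ and $\bet$. The
known solutions of Eq.~(\ref{relabel}) are the combinations of
\[
 \vec\Om_C=(\B+\alpha\Om,\ \Om),\qquad \vec\Om_M=(\boldsymbol0,\ \B),
\]
and these combinations are the fields $\widehat WV$. The known constants of
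motion are
\[
 E=\tfrac12\int(\V^2+\B^2)\,{\rm d}^3x,\quad
 H_C=2\HH(\Om,\B)+\alpha\HH(\Om,\Om),\quad
 H_M=\HH(\B,\B).
\]
For HD the corresponding quantities are $\Om$, $E$, and $H=\HH(\Om,\Om)$.

\subsection{Statement of completeness}

A homogeneous \textit{polynomial} of degree $n$ in the state $z$ is
$f(z,\dots,z)/n!$, where $f$ is symmetric, $n$-linear, and continuous in the
$C^\infty$ topology. Its values may be numbers or fields. A polynomial is a
finite sum of such terms. It may therefore contain derivatives of any order,
inverse Laplacians, arbitrary distribution kernels, and explicit dependence on
position.

A functional is a \textit{constant of motion} if its time derivative, computed
from Eq.~(\ref{eom}) by the chain rule, vanishes at every state. A map
$z\mapsto(\bxi,\bet)$ is a \textit{relabeling field} if it satisfies
Eq.~(\ref{relabel}) in the same sense. No existence theorem for solutions is
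needed.

\stmt{Theorem 1}{For MHD and HMHD, every polynomial relabeling field equals
$R_C\vec\Om_C+R_M\vec\Om_M$, where $R_C$ and $R_M$ are polynomials in $E$,
$H_C$, and $H_M$. For HD, it equals $R(E,H)\,\Om$ for a polynomial $R$.}

\stmt{Theorem 2}{Every polynomial constant of motion is a polynomial in $E$,
$H_C$, and $H_M$ for MHD and HMHD, and in $E$ and $H$ for HD.}

Equation (\ref{eom}) is homogeneous. Hence, if a constant of motion or a
relabeling field is smooth near $z=0$, each of its Taylor terms has the same
property and is described by these theorems. In particular, a constant of motion
that equals its Taylor series near the state of rest is there a function of the
energy and the helicities.

\subsection{A passive copy of the state}

To prove both theorems together, we adjoin two fields that obey
\begin{equation}
 \partial_t\Om'=[\V,\Om']+[\J,\B'],\qquad
 \partial_t\B'=[\V-\alpha\J,\B'],
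 \label{passive}
\end{equation}
and from now on write $z=(\V,\B,\Om',\B')$. By the antisymmetry noted above, the
time derivative of $\HH(\Om',\bxi)+\HH(\B',\bet)$ is
\[
 \HH\big(\Om',\partial_t\bxi-[\V,\bxi]\big)
 +\HH\big(\B',\partial_t\bet-[\V,\bet]-[\J,\bxi-\alpha\bet]\big).
\]
Thus every relabeling field gives a constant of motion that is linear in the
primed fields and determines it. Let $H_C'$ and $H_M'$ be those given by
$\vec\Om_C$ and $\vec\Om_M$, and let $\mathcal Q$ be the span of
$E,H_C,H_M,H_C',H_M'$. For HD we delete $\B'$, and $\mathcal Q$ is the span of
$E$, $H$, and $\HH(\Om',\Om)$. Theorems 1 and 2 are contained in the following
statement.

\stmt{Theorem 3}{Every polynomial constant of motion of Eqs.~(\ref{eom}) and
(\ref{passive}) that is at most linear in the primed fields is a polynomial in
the elements of $\mathcal Q$.}

It is convenient to define two actions of solenoidal fields on the state. In the
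variables $(\Om,\B,\Om',\B')$ they are
\begin{align*}
 X\triangleright z&=\big([X,\Om],\,[X,\B],\,[X,\Om'],\,[X,\B']\big),\\
 Y*z&=\big([Y,\B],\,-\alpha[Y,\B],\,[Y,\B'],\,-\alpha[Y,\B']\big).
\end{align*}
The evolution equation becomes
\begin{equation}
 \partial_tz=\V\triangleright z+\J*z=:\tfrac12\Gamma(z,z),
 \label{gamma}
\end{equation}
where $\Gamma$ is symmetric and bilinear.

\section{Mode expansion with complex wavevectors}

This section sets up the algebra of rational kernels. It also shows that no such
kernel is conserved if its total wavevector $K$ satisfies $K^2\ne0$. Scalar
products are complex bilinear, and ``general'' means outside a proper algebraic
subset.

\subsection{Modes and symbols}

A \textit{mode} is a state $z=(v,b,\omega',b')e^{k\cdot x}$ with $k\in\CC^3$ and
all amplitudes orthogonal to $k$. The Fourier modes of the torus have
$k\in\LL\setminus\{0\}$, where $\LL$ is a lattice in ${\rm i}\mathbb R^3$. A
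vector $k\ne0$ with $k^2=0$ is called \textit{null}. No lattice vector is null.

For two modes, $\Gamma(z_1,z_2)$ is a mode with wavevector $k=k_1+k_2$. Its
velocity amplitude is $v^0+k\,Q_k/k^2$, where
\begin{equation}
\begin{split}
 v^0&=-(k\cdot v_1)v_2-(k\cdot v_2)v_1+(k\cdot b_1)b_2+(k\cdot b_2)b_1,\\
 Q_k(z_1,z_2)&=2(k\cdot v_1)(k\cdot v_2)-2(k\cdot b_1)(k\cdot b_2).
\end{split}
\label{vertex}
\end{equation}
The term containing $Q_k$ is the pressure force. The other amplitudes are
polynomials in $k_1$ and $k_2$.

A \textit{$d$-symbol of total wavevector $K$} is a symmetric function of $d\ge1$
modes that is linear in the amplitude of each mode and rational in the
wavevectors on the space $k_1+\dots+k_d=K$. We use $d=1$ only when $K^2\neq0$.
Amplitudes can always be parametrized as $k_i\times\psi_i$ with unconstrained
$\psi_i$. Define
\begin{align*}
 (\D f)(z_0,\dots,z_d)&=\sum_{i<j}f(\Gamma(z_i,z_j),\text{the other modes}),\\
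 (L_zf)(z_1,\dots,z_d)&=\sum_jf(\Gamma(z,z_j),\text{the other modes}),\\
 (\iota_zf)(z_2,\dots,z_d)&=f(z,z_2,\dots,z_d).
\end{align*}
The operator $\D$ represents the time derivative and preserves $K$. The
contraction $\iota_zf$ is defined when the wavevector of $z$ is general, and we
set it to zero for a 1-symbol. For solenoidal vector modes $X$ and $Y$, define
$\rho_X$ and $\sigma_Y$ as $L_z$, with $\Gamma(z,z_j)$ replaced by
$X\triangleright z_j$ and $Y*z_j$, respectively. The definitions and the Jacobi
identity give
\begin{equation}
 \iota_z\D=\D\iota_z+L_z,\qquad
 \rho_X\rho_{X'}-\rho_{X'}\rho_X=-\rho_{[X,X']}.
 \label{comm}
\end{equation}

A rational family of symbols is \textit{regular} at a parameter value if it can
be written with denominators that do not vanish identically at that value. For
$d\ge2$, the wavevectors inserted into $f$ in each term of $\D f$, $L_zf$, or
$\rho_Xf$ are constrained only by their sum. These operators therefore preserve
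regularity and commute with evaluation at the parameter value. The same is true
for $d=1$ as long as $K^2\ne0$. The notation $O(\epsilon)$ means $\epsilon$ times
a family regular at $\epsilon=0$.

\subsection{The long-wave limit}

Let $z_\epsilon$ be the pure velocity mode $a\,e^{\epsilon q\cdot x}$, with $q$
general and $a\cdot q=0$, and write $\iota_\epsilon=\iota_{z_\epsilon}$. A long
wave merely sweeps the other modes:
$\Gamma(z_\epsilon,z_j)=-(a\cdot k_j)z_j+O(\epsilon)$. Hence
$L_{z_\epsilon}f=-(a\cdot K)f+O(\epsilon)$, and Eq.~(\ref{comm}) yields
\begin{equation}
 \iota_\epsilon\D^Nf=\D^N\iota_\epsilon f-N(a\cdot K)\D^{N-1}f+O(\epsilon).
 \label{soft}
\end{equation}

\stmt{Lemma 1}{(i) If $K^2\ne0$ and $\D^Nf=0$ for some $N$, then $f=0$.
(ii) If $K$ is null, then $\D^jQ_K\ne0$ for all $j\geq0$, and for $j\ge1$
\begin{equation}
 \iota_\epsilon\D^jQ_K=-(j+1)(a\cdot K)\D^{j-1}Q_K+O(\epsilon).
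 \label{softQ}
\end{equation}}

We prove (i) by induction on $d$. Suppose $f\ne0$, take the least $N\ge1$ with
$\D^Nf=0$, and choose $a\cdot K\ne0$. Equation (\ref{soft}) reads
\begin{equation}
 \D^N\iota_\epsilon f=N(a\cdot K)\D^{N-1}f+O(\epsilon),
 \label{soft2}
\end{equation}
so that $\D^{N+1}\iota_\epsilon f=O(\epsilon)$. If the Laurent expansion of
$\iota_\epsilon f$ began with $\epsilon^sg$, where $s\le0$ and $g\ne0$, the
$(d-1)$-symbol $g$ would satisfy $\D^{N+1}g=0$. This contradicts the induction
hypothesis. Thus $\iota_\epsilon f=O(\epsilon)$, which is also true for $d=1$.
Equation (\ref{soft2}) now gives $\D^{N-1}f=0$, contrary to the choice of $N$.

For (ii), note that $\iota_\epsilon Q_K=2\epsilon(a\cdot K)(q\cdot v)$ is a
1-symbol of wavevector $K-\epsilon q$, and that
$(K-\epsilon q)^2=-2\epsilon K\cdot q+\epsilon^2q^2$. The pressure term therefore
gives $\D\iota_\epsilon Q_K=-(a\cdot K)Q_K+O(\epsilon)$. Inserting this in
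Eq.~(\ref{soft}) proves Eq.~(\ref{softQ}). Since $Q_K\ne0$, induction on $j$
shows that $\D^jQ_K\ne0$.

\subsection{Densities and fields that commute with a vorticity}

A \textit{density} of degree $d$ is defined like a $d$-symbol, but with no
constraint on the sum of the wavevectors. Constants have degree zero. The
product of two densities is obtained by summing over all ways of sharing the
modes between the factors, and $\nabla$ is multiplication by the total
wavevector. The densities form a commutative graded algebra $\A$ in which the
identities of vector calculus hold. The components of $\Om$ and $\B$ have degree
one. For a mode $z$ of general wavevector $k$, the contraction $\iota_z$ obeys
the Leibniz rule, sends degree one to constants, and satisfies
$\iota_z\nabla=(\nabla+k)\iota_z$.

Let $w$ be one of $\Om$, $\B$, and $\B+\alpha\Om$, and put $w_q=q\cdot w$. If
$k^2\ne0$, every $a\perp k$ is the $w$-amplitude of a mode of wavevector $k$,
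which can be chosen rationally in $k$ and $a$.

\stmt{Lemma 2}{(i) Let $q$ and $q'$ be linearly independent, or let
$q\ne0=q'$. If $w_qg\in w_{q'}\A$, then $g\in w_{q'}\A$.
(ii) If $w\cdot\nabla\phi=0$, then $\phi$ is constant.
(iii) If $G$ is a solenoidal vector density of positive degree and $[w,G]=0$,
then $G$ is a constant multiple of $w$.}

For (i), we show by induction on the degree of $g$ that $w_q^Ng\in w_{q'}\A$
implies $g\in w_{q'}\A$ for every $N$. Choose a mode $z$ of general wavevector
with $\iota_zw_q=1$ and $\iota_zw_{q'}=0$. Then
\[
 Nw_q^{N-1}g+w_q^N\iota_zg\in w_{q'}\A .
\]
Multiplication by $w_q$ gives $w_q^{N+1}\iota_zg\in w_{q'}\A$. Hence
$\iota_zg\in w_{q'}\A$, by induction or because $g$ is constant. It follows that
$w_q^{N-1}g\in w_{q'}\A$, and we repeat until the exponent is zero.

For (ii), we may take $\phi$ homogeneous of positive degree. Contraction with a
mode of wavevector $tq$ and $w$-amplitude $a\perp q$ gives
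\[
 a\cdot\nabla\phi+w\cdot\nabla\iota_z\phi+t\,w_q\,\iota_z\phi=0 .
\]
Expand at $t=\infty$. By (i), $w_q$ is not a zero divisor, so
$\iota_z\phi=O(1/t)$. The terms of order $t^0$ then show that $w_q$ divides
$a\cdot\nabla\phi$. For general $a$, this holds for infinitely many directions
$q\perp a$. By (i), $a\cdot\nabla\phi$ is divisible by the product of any finite
number of these $w_q$. Its degree is finite, so it vanishes, and $\phi=0$.

For (iii), $w\times G$ is parallel to the total wavevector, so
$w\times G=\nabla\phi$ for a density $\phi$. Then $w\cdot\nabla\phi=0$, and
$w\times G=0$ by (ii). Applying (i) to $w_xG_y=w_yG_x$ gives $G_y=\chi w_y$, and
cancellation of $w_y$ gives $G=\chi w$. Finally,
$0=\nabla\cdot G=w\cdot\nabla\chi$, so $\chi$ is constant.

\section{Conserved symbols of zero total wavevector}

The rational part of the classification is completed by the following result.

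\stmt{Lemma 3}{Let $f$ be a $d$-symbol with $d\ge2$ and $K=0$ that is at most
linear in the primed amplitudes. If $\D f=0$, then either $f=0$, or $d=2$ and $f$
is the symbol of an element of $\mathcal Q$.}

\subsection{The pole of the pressure}

For null $k$, let $h_k$ be the pure velocity mode $k\,e^{k\cdot x}$. It is a
potential flow, so $L_{h_k}=\rho_{h_k}$ by Eq.~(\ref{gamma}).

Divide the arguments of $f$ into two groups with total wavevectors $\kappa$ and
$-\kappa$. Write $f_e$ for $f$ when the first group has $e$ modes, and put
$f_0=f_d=0$. Let $\D_1$ and $\D_2$ act within the respective groups. With $e$
modes in the first group and $d+1-e$ in the second, the equation $\D f=0$ is
\[
 \D_1f_{e-1}+\D_2f_e+I_e=0,\qquad 1\le e\le d,
\]
where $I_e$ collects the interactions between the groups. Apply
$(-1)^e\D_1^{d-e}\D_2^{e-1}$ and sum over $e$. The terms containing $f_e$ cancel
in pairs, which leaves
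\begin{equation}
 \sum_{e=1}^d(-1)^e\,\D_1^{d-e}\D_2^{e-1}I_e=0 .
 \label{telescope}
\end{equation}

Each $I_e$ is regular at every $\kappa\ne0$, whatever the poles of $f$ may be.
Indeed, each of its terms merges one mode from each group, and the $d-1$
remaining wavevectors are free even when $\kappa$ is fixed. A pole at
$\kappa^2=0$ can therefore arise in Eq.~(\ref{telescope}) only when $\D_1$ or
$\D_2$ acts on a group of one mode, that is, for $e=1$ and $e=d$.

For $e=1$ we have $I_1=L_zf$, where $z$ is the single mode, and so
$\D_1I_1=L_{\Gamma(z_1,z_2)}f$. On the null cone,
$\kappa^2\Gamma(z_1,z_2)$ takes the value $Q_\kappa(z_1,z_2)h_\kappa$. The case
$e=d$ is symmetric. Multiplying Eq.~(\ref{telescope}) by $\kappa^2$ and
evaluating at null $\kappa$, we obtain
\[
 \D^{d-2}Q_\kappa\otimes\rho_{h_\kappa}f
 =(-1)^d\,\rho_{h_{-\kappa}}f\otimes\D^{d-2}Q_{-\kappa}.
\]
By Lemma 1(ii), there is a number $c(k)$ for every null $k$ such that
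\begin{equation}
 \rho_{h_k}f=c(k)\,\D^{d-2}Q_{-k}.
 \label{response}
\end{equation}
Both symbols in this equation are regular at every null $k$, and
$\D^{d-2}Q_{-k}$ is never zero. Hence $c$ is holomorphic on the null cone with
its vertex removed. For the energy, whose symbol is
$v_1\cdot v_2+b_1\cdot b_2$, a direct calculation gives
\begin{equation}
 \rho_{h_k}E=-Q_{-k}.
 \label{energy}
\end{equation}

\subsection{Determination of the coefficient}

Let $l=tk$ with $t\ne0,-1$, and put $\Theta_j(k,l)=\rho_{h_k}\D^jQ_{-l}$. Since
$[h_k,h_l]=0$, Eqs.~(\ref{comm}) and (\ref{response}) imply
\begin{equation}
 c(l)\,\Theta_{d-2}(k,l)=c(k)\,\Theta_{d-2}(l,k).
 \label{compat}
\end{equation}
We reduce this relation by long-wave limits. For $j\ge1$,
\[
 \iota_\epsilon\Theta_j(k,l)=\rho_{h_k}\iota_\epsilon\D^jQ_{-l}
 +\iota_{\tilde z}\D^jQ_{-l},\qquad \tilde z=\Gamma(h_k,z_\epsilon).
\]
By Eq.~(\ref{vertex}), $\tilde z$ is a pure velocity mode with amplitude
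\[
 \tilde v=-(k\cdot a)k-\epsilon(k\cdot q)a
 +(k+\epsilon q)\frac{2(k\cdot a)(k\cdot q)}{2k\cdot q+\epsilon q^2}=O(\epsilon).
\]
Moreover, $l\cdot\tilde v=-t\epsilon\,q\cdot\tilde v=O(\epsilon^2)$.

The denominators of $\D^jQ_{-l}$ are squares of sums of at least two, but not
all, of its wavevectors. In $\iota_{\tilde z}\D^jQ_{-l}$, only one of them
vanishes identically at $\epsilon=0$. It is $(k+l+\epsilon q)^2$, which belongs to
the set of all modes other than $\tilde z$ and has a simple zero. It occurs at
most once in a term, and only when $\tilde z$ is inserted directly into
$Q_{-l}$. Such a term contains the factor $l\cdot\tilde v$. Thus
$\iota_{\tilde z}\D^jQ_{-l}=O(\epsilon)$, and Eq.~(\ref{softQ}) gives
\[
 \iota_\epsilon\Theta_j(k,l)=(j+1)(a\cdot l)\,\Theta_{j-1}(k,l)+O(\epsilon).
\]
After $d-2$ such limits with $a\cdot k\ne0$, Eq.~(\ref{compat}) becomes
\[
 t^{d-2}c(l)\,\Theta_0(k,l)=c(k)\,\Theta_0(l,k).
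\]

By Eq.~(\ref{energy}), $\Theta_0(k,l)=-\rho_{h_k}\rho_{h_l}E$ is symmetric in $k$
and $l$. It is also nonzero. On two velocity modes, with $r=k_1^2$ and
$s=2k\cdot k_1$, Eq.~(\ref{vertex}) gives
\[
 \Theta_0(k,l)=t^2(k\cdot v_1)(k\cdot v_2)\,
 \frac{s^2\,[2r+(1+t)s]}{(r+s)(r+ts)} .
\]
Consequently $c(tk)=t^{2-d}c(k)$. Parametrize the cone by
\[
 k(\zeta)=\big(\zeta_1^2-\zeta_2^2,\ {\rm i}(\zeta_1^2+\zeta_2^2),\
 2\zeta_1\zeta_2\big).
\]
The function $c(k(\zeta))$ is holomorphic on $\CC^2\setminus\{0\}$, so it is
entire by Hartogs' theorem. It is homogeneous of degree $2(2-d)$. Hence $c=0$ for
$d\ge3$, and $c$ is constant for $d=2$. In the latter case we replace $f$ by
$f+cE$. In all cases we then have
\begin{equation}
 \rho_{h_k}f=0\quad\text{for every null }k.
 \label{harmonic}
\end{equation}

\subsection{Invariance under the Lie algebra}

Let $q^2\ne0$, and take $a\perp q$ with $a^2=-q^2$. Such vectors $a$ span
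$q^\perp$. The vectors $k=(q+a)/2$ and $l=(q-a)/2$ are null, and
\[
 [h_k,h_l]=\tfrac12q^2\,a\,e^{q\cdot x}.
\]
By Eqs.~(\ref{comm}) and (\ref{harmonic}), $\rho_Xf=0$ for every solenoidal mode
$X$ whose wavevector satisfies $q^2\ne0$.

For MHD and HMHD we also need $\sigma_Yf=0$. For a symmetric covariant tensor
$S=S_0e^{r\cdot x}$, define a symbol of total wavevector $-r$ by
\[
 \Psi_S(z_0,\dots,z_d)=\sum_{i\ne j}
 f\big((\curl(S\B_i))*z_j,\ \text{the other modes}\big),
\]
where $\B_i$ is the magnetic field of $z_i$. For the Euclidean metric $S=\delta$,
Eq.~(\ref{gamma}) and $\rho_Xf=0$ give $\Psi_\delta=\D f=0$.

The curl of a one-form and the bracket both commute with the Lie derivative
$\mathcal L_X$ along a solenoidal field. Therefore $\rho_Xf=0$ implies
$\Psi_{\mathcal L_XS}=\rho_X\Psi_S$. Take $X=a\,e^{p\cdot x}$ and
$X'=a\,e^{q\cdot x}$ with $a=p\times q$. Then
\[
 \mathcal L_{X'}\mathcal L_X\delta
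 =a^2\,(p\otimes q+q\otimes p)\,e^{(p+q)\cdot x}.
\]
For fixed $r=p+q\ne0$ and general $p$, these matrices span all symmetric
matrices, since the part of $p\otimes q+q\otimes p$ quadratic in $p$ is
$-2p\otimes p$. Thus $\Psi_S=0$ for all $S$ with $r\neq0$.

Define a vector density $G$ by $\sigma_{\curl\psi}f=\psi\cdot G$, where the
wavevector of $\psi$ is minus the sum of the others. Then
$\Psi_S=(S_0\B)\cdot G$ as a product in $\A$. Hence
$B_xG_x=B_yG_y=B_zG_z=0$, and $G=0$ by Lemma 2(i). This proves $\sigma_Yf=0$ for
all $Y$ of general wavevector.

\subsection{Identification of the helicities}

The parts of $f$ of degree zero and one in the primed amplitudes are separately
invariant under $\rho_X$ and $\sigma_Y$. Consider first the part of degree one.
It can be written as $\HH(\Om',\bxi)+\HH(\B',\bet)$, where $\bxi$ and $\bet$ are
solenoidal densities of degree $d-1$ in the unprimed fields. Its invariance
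means that the variation $\delta z=X\triangleright z+Y*z$ produces
\begin{equation}
 \delta\bxi=[X,\bxi],\qquad \delta\bet=[X,\bet]+[Y,\bxi-\alpha\bet].
 \label{equiv}
\end{equation}
These identities are linear in $X$ and $Y$. We may therefore substitute
densities of degree one for $X$ and $Y$, by summing over the choice of the mode
that supplies them.

For the HD system, $X=\Om$ gives $\delta\Om=0$. Hence $[\Om,\bxi]=0$, and $\bxi$
is a constant multiple of $\Om$ by Lemma 2(iii).

For the MHD and HMHD systems, both $(X,Y)=\vec\Om_M$ and $(X,Y)=\vec\Om_C$ give
$\delta\Om=\delta\B=0$. The first choice yields $[\B,\bxi-\alpha\bet]=0$, so that
$\bxi-\alpha\bet=c_1\B$. After subtracting $c_1\vec\Om_C$, which also satisfies
Eq.~(\ref{equiv}), we have $\bxi=\alpha\bet$. The second choice then yields
$[\B+\alpha\Om,\bet]=0$, so that $\bet=c_2(\B+\alpha\Om)$. The remainder is thus
$c_2(\alpha\vec\Om_C+\vec\Om_M)$.

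For the part of degree zero, take its derivative in the direction
$(\delta\Om,\delta\B)=(\Om',\B')$. The primed and unprimed fields transform
alike, so this derivative is an invariant symbol of degree one. By the preceding
argument it is the derivative of a combination of the helicities. This proves
Lemma 3.

\section{Reduction of arbitrary kernels to rational symbols}

We now prove Theorem 3. By homogeneity, it suffices to treat a nonzero constant
of motion $F$ of degree $n\ge1$ that has degree exactly zero or one in the primed
fields.

Let $f(\kk)$, $\kk\in\LL^n$, be its Fourier kernel. This is the tensor obtained
by evaluating the $n$-linear form on Fourier modes whose amplitudes have been
projected onto $k_i^\perp$. We set it to zero if some $k_i=0$. By continuity it
grows at most polynomially. The projection absorbs the pressure, so conservation
takes the form
\begin{equation}
 \sum_{i<j}(f\circ\mu_{ij})\,P_{ij}=0\quad\text{on }\LL^{n+1}.
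 \label{lattice}
\end{equation}
Here $\mu_{ij}$ replaces $k_i$ and $k_j$ by their sum. The factor $P_{ij}$ is the
contraction with the pressureless part of $\Gamma(z_i,z_j)$ and with the other
amplitudes, all written as $k_l\times\psi_l$. It is a \textit{polynomial} in the
wavevectors.

\subsection{Blocks of wavevectors}

Let $\Sigma\subset(\CC^3)^n$ be the Zariski closure of the set where $f\ne0$, and
let $Z$ be any irreducible component of maximal dimension. Call two indices
equivalent if $Z$ is invariant under all transfers
$(k_i,k_j)\mapsto(k_i+q,k_j-q)$. Let there be $s$ equivalence classes, which we
call \textit{blocks}. Then $Z$ is the set of $\kk$ whose block sums lie in an
irreducible variety $Z_0\subset(\CC^3)^s$. No two indices are equivalent for
$Z_0$, and lattice points are Zariski dense in it.

For a surjection $\tau:\{1,\dots,N\}\to\{1,\dots,s\}$, let
$Z_\tau\subset(\CC^3)^N$ be the set of $\kk$ whose sums over the fibers of $\tau$
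lie in $Z_0$. It is irreducible of dimension $\dim Z_0+3(N-s)$, lattice points are
dense in it, and its blocks are the fibers of $\tau$. We have $Z=Z_{\tau_0}$ for
some $\tau_0$. A polynomial is \textit{admissible} for $\tau$ if it does not
vanish identically on $Z_\tau$. Products of admissible polynomials are
admissible. For $N=n$, let $f_\tau$ equal $f$ on $Z_\tau$ and zero elsewhere.

Now take $N=n+1$. If $\tau(i)\ne\tau(j)$, then
$Z_\tau\not\subset\mu_{ij}^{-1}(\Sigma)$. Otherwise, since
$\dim Z_\tau=\dim\Sigma+3$, it would be a component of $\mu_{ij}^{-1}(\Sigma)$
and hence invariant under transfers between $i$ and $j$. An admissible
polynomial $p$ therefore removes all such terms from Eq.~(\ref{lattice}).
Restriction to $Z_\tau$ gives
\begin{equation}
 p\sum_{i<j,\ \tau(i)=\tau(j)}(f_{\tau'}\circ\mu_{ij})\,P_{ij}=0
 \quad\text{on }\LL^{n+1},
 \label{blocks}
\end{equation}
where $\tau'$ is the map induced by merging $i$ and $j$. Here we used
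$\mu_{ij}^{-1}(Z_{\tau'})=Z_\tau$.

\subsection{Clusters in physical space}

Regard a kernel of polynomial growth as the distribution on $(\TT)^N$ whose value
on $\exp(\sum k_i\cdot x_i)$ is the value of the kernel at $\kk$. Multiplication
by a polynomial is then a differential operator. Composition with $\mu_{ij}$
pushes the distribution forward to the diagonal $x_i=x_j$.

Given $\tau$ and a point of $(\TT)^N$, put $i$ and $j$ in the same
\textit{cluster} if $\tau(i)=\tau(j)$ and $x_i=x_j$. Let $m$ be the least integer
with the following property: for each $\tau$ on $n$ indices, there is an
admissible $p_\tau$ such that $p_\tau f_\tau$ is supported on points with at most
$m$ clusters. No admissible polynomial annihilates $f_{\tau_0}$, so
$s\le m\le n$.

A pattern of exactly $m$ clusters is a factorization $\tau=\theta\circ\pi$ into
surjections
\[
 \{1,\dots,N\}\xrightarrow{\ \pi\ }\{1,\dots,m\}
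 \xrightarrow{\ \theta\ }\{1,\dots,s\}.
\]
Let $O_\pi$ be the open set on which $x_i\ne x_j$ whenever $\tau(i)=\tau(j)$ and
$\pi(i)\ne\pi(j)$. Its points with at most $m$ clusters form the submanifold
$x_i=y_{\pi(i)}$. Here $y$ ranges over the open set $U_\theta\subset(\TT)^m$ on
which $y_\beta\ne y_\gamma$ whenever $\beta\ne\gamma$ and
$\theta(\beta)=\theta(\gamma)$.

A distribution of finite order supported on a coordinate submanifold is, in a
unique way, a finite sum of transverse derivatives of distributions on that
submanifold (Ref.~\onlinecite{hormander}, Theorem 2.3.5, with a partition of
unity). Thus, on $O_\pi$,
\begin{equation}
 p_\tau f_\tau=\sum_\nu(\kk')^\nu\,c_{\pi\nu}.
 \label{transverse}
\end{equation}
The list $\kk'$ contains all but one wavevector from each cluster. The components
of $c_{\pi\nu}$ are distributions on $U_\theta$, pushed forward to $O_\pi$. The
cluster sums $\kappa_\beta=\sum_{\pi(i)=\beta}k_i$ act on them by differentiation
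in $y_\beta$.

Every polynomial in $\kappa$ that vanishes on $Z_\theta$ annihilates $f_\tau$. By
uniqueness, it annihilates each $c_{\pi\nu}$. Let $\mathcal M_\theta$ be the
module of all distributions on $U_\theta$ annihilated by these polynomials.

\subsection{Extraction of a rational symbol}

Suppose that every $c_{\pi\nu}$, for every $\theta$ and $\pi$, were annihilated by
some polynomial in $\kappa$ that is admissible for $\theta$. Multiplying $p_\tau$
by finitely many of these would remove all points with $m$ clusters from the
support. This contradicts the choice of $m$.

Hence, for some $\theta$, a component of some $c_{\pi\nu}$ remains nonzero when
$\mathcal M_\theta$ is tensored with the field $\CC(Z_\theta)$ of rational
functions on $Z_\theta$. Fix this $\theta$. A linear functional on the resulting
vector space gives a $\CC[\kappa]$-linear map
$\lambda:\mathcal M_\theta\to\CC(Z_\theta)$ that does not vanish on that
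component. For every $\pi$ on $n$ indices, define
\[
 g_\pi=\frac1{p_\tau}\sum_\nu(\kk')^\nu\,\lambda(c_{\pi\nu}),
 \qquad\tau=\theta\circ\pi .
\]
These are rational tensors on $Z_\tau$, and they are not all zero.

Applying $\lambda$ to the coefficients of an expansion such as
Eq.~(\ref{transverse}) commutes with multiplication by any polynomial in $\kk$. It
also commutes with permutations of the indices and with composition with
$\mu_{ij}$ inside a cluster. In particular, $g_\pi$ does not depend on the choices
of $p_\tau$ and $\kk'$. It inherits from $f$ its symmetry, its degree in the
primed amplitudes, and its vanishing on amplitudes parallel to $k_i$. We may thus
label it $g_{\mathbf d}$ by the cluster sizes $\mathbf d=(d_1,\dots,d_m)$.

If $g_\pi\ne0$, the set where $f_\tau\ne0$ is dense in $Z_\tau$. Then no $k_i^2$
vanishes identically on $Z_\tau$, so $g_\pi$ is nonzero on transverse amplitudes.

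Now let $\pi$ be a pattern on $n+1$ indices, with cluster sizes $\mathbf e$.
Multiply Eq.~(\ref{blocks}) by the product of the admissible polynomials
$p_{\tau'}\circ\mu_{ij}$, and restrict it to $O_\pi$. The terms with
$\pi(i)\ne\pi(j)$ disappear because they are supported on $x_i=x_j$. Apply
$\lambda$ to the remaining terms and divide by the admissible factors. The result
is
\begin{equation}
 \sum_{\beta:\ e_\beta\ge2}\D_\beta\,g_{\mathbf e-\mathbf 1_\beta}=0,
 \label{clusters}
\end{equation}
where $\D_\beta$ acts within cluster $\beta$ and $\mathbf 1_\beta$ is the
$\beta$th unit vector.

\subsection{Completion of the proof}

Fix $\beta$, and choose $\mathbf d$ with $g_{\mathbf d}\ne0$ and $d_\beta$ as large
as possible. For $\mathbf e=\mathbf d+\mathbf 1_\beta$, Eq.~(\ref{clusters})
reduces to $\D_\beta g_{\mathbf d}=0$. Give $\kappa\in Z_\theta$ and the modes of
the other clusters general values. We obtain a nonzero $d_\beta$-symbol of total
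wavevector $\kappa_\beta$ that is annihilated by $\D$.

By Lemma 1(i), $\kappa_\beta^2$ vanishes identically on $Z_\theta$. Lattice points
are dense in $Z_\theta$ and no lattice vector is null, so $\kappa_\beta$ itself
vanishes identically. Since no $k_i$ does, cluster $\beta$ has at least two modes
in every nonzero $g_{\mathbf d}$. By Lemma 3 and the maximality of $d_\beta$, it
has exactly two.

This holds for every $\beta$. Therefore $Z_\theta$ is the single point $0$, and
\[
 m=s,\qquad Z_0=\{0\},\qquad n=2s .
\]
Only $g=g_{(2,\dots,2)}$ is nonzero. By Lemma 3, it belongs to the
finite-dimensional space $\mathcal Q$ as a function of each pair of modes, so
$g\in\mathcal Q^{\otimes s}$.

Since $m=s$, the sets $O_\pi$ and $U_\theta$ are whole tori. The module
$\mathcal M_\theta$ consists of the constants, and $\lambda$ may be taken to be
the integral over $U_\theta$. Equation (\ref{transverse}) then says that $f=g_\pi$
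at the lattice points of $Z_\tau$ where $p_\tau\ne0$. Taking $\tau=\tau_0$, we
conclude that, up to a permutation,
\[
 Z=\{k_1+k_2=k_3+k_4=\dots=k_{n-1}+k_n=0\},
\]
and that $f=g$ at general lattice points of $Z$. In particular, $n$ is even and
$\dim\Sigma=3n/2$.

The symmetry of $f$ makes $g$ symmetric under permutations of the pairs. Hence
there is a polynomial $R$ in the elements of $\mathcal Q$, of the same degrees as
$F$, whose kernel agrees with $f$ at general lattice points of each subspace
obtained from $Z$ by a permutation. The kernel of $R$ is supported on these
subspaces. Because $Z$ was an arbitrary component of maximal dimension, they
include all such components of $\Sigma$.

The support of the kernel of $F-R$ therefore has a Zariski closure of dimension
less than $3n/2$. We have just shown that this is impossible for a nonzero
constant of motion of degree $n$. Thus $F=R$, and we may take the real part of
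$R$. This proves Theorem 3, and with it Theorems 1 and 2.

\section{Effects of a uniform magnetic field and rotation}

A uniform magnetic field $\B_0$ and a rotation $\Om_0$ are included by replacing
$\B$ and $\Om$ with $\B+\B_0$ and $\Om+2\Om_0$ on the right-hand sides of
Eq.~(\ref{eom}). The energy is still conserved. Since the integrals of
$\B\times\J$ and $\Om\times\V$ vanish, the helicities obey
\[
 \dot H_M=2\B_0\cdot\boldsymbol{\mathcal E},\qquad
 \dot H_C=4\Om_0\cdot\boldsymbol{\mathcal E},\qquad
 \boldsymbol{\mathcal E}=\int\B\times\V\,{\rm d}^3x .
\]
It is known that one combination survives when the two uniform vectors are
parallel.\cite{shebalin,galtier} No other polynomial invariant takes the place of
those that are lost.

\stmt{Theorem 4}{Consider MHD or HMHD. If $\B_0=B_0\hat z$ and
$\Om_0=\Omega_0\hat z$ are not both zero, the polynomial constants of motion are
the polynomials in $E$ and $B_0H_C-2\Omega_0H_M$. If $\B_0\times\Om_0\ne0$, they
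are the polynomials in $E$.}

Let $F=F_n+F_{n-1}+\cdots$ be conserved. The added terms are linear, so $F_n$ is a
constant of motion of Eq.~(\ref{eom}). By Theorem 2, $F_n=R(E,H_C,H_M)$.

Evaluate the terms of degree $n$ in $\dot F=0$ on the space of states that contain
only two opposite wavevectors, of real direction $\hat e$. These states are steady
for Eq.~(\ref{eom}), so $F_{n-1}$ does not contribute. We obtain
\begin{equation}
 \Big(\frac{\partial R}{\partial H_M}\B_0
 +2\frac{\partial R}{\partial H_C}\Om_0\Big)\cdot\boldsymbol{\mathcal E}=0 .
 \label{uniform}
\end{equation}
On this space, $\boldsymbol{\mathcal E}$ is $\hat e$ times a nonzero quadratic
form.

The functions $E$, $H_C$, and $H_M$ are algebraically independent there. To see
this, let $\phi_\pm$ be normalized real Beltrami waves in this space, with
eigenvalues $\pm\gamma$. For $\V=u_1\phi_+$ and $\B=u_2\phi_++u_3\phi_-$,
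\[
 2E=u_1^2+u_2^2+u_3^2,\quad H_C=2u_1u_2+\alpha\gamma u_1^2,\quad
 \gamma H_M=u_2^2-u_3^2,
\]
and the Jacobian is nonzero at $(0,1,1)$.

The lattice directions $\hat e$ span space, so the vector in parentheses in
Eq.~(\ref{uniform}) vanishes identically. Thus $R$ has the stated form and $F_n$
is itself conserved. Subtracting it and repeating the argument proves Theorem 4.

\section{Discussion}

\subsection{Uniqueness of the decomposition of the structure constants}

Let $W$ be a continuous operator on the generalized velocities that is symmetric
for the energy metric $\langle\,\cdot\,|\,\cdot\,\rangle$. The basis-free form of
Eq.~(\ref{decomp}) is
\[
 \langle V_1|[V_2,V_3]\rangle=T(WV_1,V_2,V_3),
\]
with $T$ totally antisymmetric. It implies $\langle V|[WV,X]\rangle=0$ for all
$X$. The equation of motion is $\langle\dot V|X\rangle=\langle V|[X,V]\rangle$, so
$\langle V|WV\rangle$ is conserved.

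By Theorem 2, $W=c_0I+\widehat W$, where $\widehat W$ is one of the operators of
Ref.~\onlinecite{araki2016}. Each $\widehat W$ also satisfies
$\langle V|[\widehat WV,X]\rangle=0$, because the generalized vorticities leave
$\Om$ and $\B$ unchanged (Section 4). Hence $c_0\langle V|[V,X]\rangle=0$ for all
$V$ and $X$. Not every state is steady, so $c_0=0$.

The two constants in $\widehat W$ are therefore the only freedom in the choice of
such an operator for MHD and HMHD. For HD, the operator must be a multiple of the
curl. With parallel uniform fields, Theorem 4 fixes the ratio of the two constants
by the requirement of conservation. In the notation of
Ref.~\onlinecite{araki2016} it is $C_C:C_M=B_0:-2\alpha\Omega_0$, the ratio found
there from the linear waves.

\subsection{Scope of the result}

The theorems concern time-independent functions of the Eulerian state on a flat
torus. Kelvin's circulation and the Cauchy invariants depend on the particle
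labels, so they are not of this kind. Some regularity assumption is necessary,
since the HD system has discontinuous constants of motion that measure invariant
tori of the vorticity.\cite{kkp} For a functional that is smooth but not analytic,
our results determine only its Taylor series at rest.

The earlier theorems also cover cases that ours do not. The local
classification\cite{shevyakov} allows explicit time dependence and non-analytic
densities, and the Casimir theorems\cite{ept,kpy1,kpy2} allow $C^1$ functionals on
curved manifolds. We make no claim about bounded domains or about a fixed Galerkin
truncation, because the proof needs the full lattice of wavevectors.

\begin{thebibliography}{99}
\bibitem{moffatt} H. K. Moffatt, J. Fluid Mech. \textbf{35}, 117 (1969).
\bibitem{salmon} R. Salmon, Annu. Rev. Fluid Mech. \textbf{20}, 225 (1988).
\bibitem{woltjer} L. Woltjer, Proc. Natl. Acad. Sci. USA \textbf{44}, 489 and 833
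(1958).
\bibitem{turner} L. Turner, IEEE Trans. Plasma Sci. \textbf{14}, 849 (1986).
\bibitem{padhye} N. Padhye and P. J. Morrison, Plasma Phys. Rep. \textbf{22}, 869
(1996).
\bibitem{arnold} V. I. Arnold, Ann. Inst. Fourier \textbf{16}, 319 (1966).
\bibitem{araki2015} K. Araki, ``Helicity-based, particle-relabeling operator and
normal mode expansion of the dissipationless incompressible Hall
magnetohydrodynamics,'' arXiv:1506.04367 (2015).
\bibitem{araki2016} K. Araki, ``Particle-relabeling symmetry, generalized
vorticity, and normal-mode expansion of ideal incompressible fluids and plasmas in
three-dimensional space,'' arXiv:1601.05477 (2016).
\bibitem{serre} D. Serre, Physica D \textbf{13}, 105 (1984).
\bibitem{cheviakov} A. F. Cheviakov and M. Oberlack, J. Fluid Mech. \textbf{760},
368 (2014).
\bibitem{shevyakov} A. Shevyakov, ``Local conservation laws, symmetries and
Hamiltonian structure of three-dimensional incompressible Euler flow,''
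arXiv:2609.23772 (2026).
\bibitem{ept} A. Enciso, D. Peralta-Salas, and F. Torres de Lizaur, Proc. Natl.
Acad. Sci. USA \textbf{113}, 2035 (2016); arXiv:1602.04745.
\bibitem{kpy1} B. Khesin, D. Peralta-Salas, and C. Yang, ``A basis of Casimirs in
3D magnetohydrodynamics,'' arXiv:1901.04404 (2019).
\bibitem{kpy2} B. Khesin, D. Peralta-Salas, and C. Yang, Trans. Amer. Math. Soc.
\textbf{375}, 909 (2022); arXiv:2003.06008.
\bibitem{weinberg} S. Weinberg, Phys. Rev. \textbf{140}, B516 (1965).
\bibitem{zakharov} V. E. Zakharov and E. I. Schulman, Physica D \textbf{29}, 283
(1988).
\bibitem{ess} D. Erman, S. V Sam, and A. Snowden, Invent. Math. \textbf{218}, 413
(2019).
\bibitem{hormander} L. H\"ormander, \textit{The Analysis of Linear Partial
Differential Operators I}, 2nd ed. (Springer, Berlin, 1990).
\bibitem{shebalin} J. V. Shebalin, J. Plasma Phys. \textbf{72}, 507 (2006).
\bibitem{galtier} S. Galtier, J. Fluid Mech. \textbf{757}, 114 (2014);
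arXiv:1405.4091.
\bibitem{kkp} B. Khesin, S. Kuksin, and D. Peralta-Salas, Adv. Math. \textbf{267},
498 (2014); arXiv:1401.5516.
\end{thebibliography}

\end{document}
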